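# Oscillation, mixing and exact relaxation rates for growth-fragmentation equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the long-time behaviour of the linear growth-fragmentation equation with measurable coefficients and an arbitrary, possibly singular, kernel. One explicit measure decides whether solutions oscillate forever, converge in total variation, or converge only in a weaker sense. We also give a necessary and sufficient condition for a spectral gap. For exponential individual growth we determine the exact rate of convergence, for general division rates and self-similar kernels. For equal mitosis we obtain the asymptotic expansion to all orders.

## 1. Introduction and results

The equation
$$\partial_tu+\partial_x(gu)+cu=\int k(x',\cdot)\,u(t,dx')\tag{1}$$
describes individuals of size $x$ that grow at speed $g$, divide or die at rate $c$, and produce smaller individuals according to the kernel $k$. Three questions have driven its study since Diekmann, Heijmans and Thieme [DHT]. When does the size distribution converge rather than oscillate? When is the convergence exponential? What is its rate?

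### 1.1 Previous results

*Oscillations.* For equal mitosis, the role of the condition $g(2x)=2g(x)$ goes back to [DHT]; see also [BDG, FGM]. For $g(x)=x$, Gabriel and Martin [GM] proved exponential convergence of measure solutions to a periodic solution. An arithmetic condition on the kernel appears in [DE], for constant division rate.

*Convergence.* Bertoin and Watson [BW, Be] characterised Malthusian behaviour for bounded rates and kernels with a density. Sufficient conditions for a spectral gap were given by Cañizo, Gabriel and Yoldaş [CGY] and, more generally, by Villemonais and Watson [VW]. Both need a Doeblin-type hypothesis on the kernel. Abstract necessary and sufficient conditions, stated on the semigroup, are in [BCGM].

*Rates.* For $g(x)=x$, the general methods give lower bounds on the gap [CCM, GS, CGY, GM]. Exact asymptotics come from explicitly solvable cases: power-law rates with equal mitosis [vB] or with polynomial kernels [Fo]. For constant coefficients, see [GBWZ], where identifying the whole spectrum is raised as a challenge.

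### 1.2 The general equation

Let $g>0$ with $1/g$ locally integrable, and use $y=\int^x dx/g$ as the size variable. It ranges over an open interval $I$, growth has unit speed, and the dual generator is
$$Af(y)=f'(y)-c(y)f(y)+\int f(z)\,k(y,dz).$$
Put $\Gamma(du,dv)=du\,k(u,dv)$. We assume only the following.

**(H1)** The functions $c$ and $\kappa(y)=k(y,I)$ are measurable and locally bounded, $k(y,\cdot)$ is carried by $\{z<y\}$, and $\Gamma\ne0$.

**(H2)** (Irreducibility.) Let $y_*$ be the $\Gamma$-essential infimum of $v$, and $I_*=I\cap(y_*,\infty)$. Then $\Gamma\{u>y>v\}>0$ for every $y\in I_*$.

Let $M_t$ be the minimal nonnegative semigroup, given by the Duhamel series. The solution with initial measure $\mu$ is $\mu M_t$. We write $\|\mu\|_V=\int V\,d|\mu|$, and use the same notation for the induced operator norm.

A *Perron triple* consists of a real $\lambda$, a positive measure $N$ and a continuous $\phi>0$ with
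$$NM_t=e^{\lambda t}N,\qquad M_t\phi=e^{\lambda t}\phi,\qquad N(\phi)=1.$$

A daughter of size $v$ needs time $u-v$ to regrow to her mother's size $u$. Let $\Theta$ be the law of this **regrowth time** under any probability measure equivalent to $\Gamma$. We call $\Theta$:

- *arithmetic*, if it is carried by $p\mathbb Z$ for some $p>0$ (we take the largest such $p$, the span);
- *spread out*, if some convolution power $\Theta^{*n}$ has a nonzero absolutely continuous part;
- *thin*, otherwise.

**Theorem 1 (trichotomy).** *Suppose a Perron triple exists. It is unique up to scaling, and $N$ has a density $N(z)$, given by (7) below. Set*
$$\delta_y\Pi_t=p\,\phi(y)\sum_{z\in (y+t+p\mathbb Z)\cap I}N(z)\,\delta_z$$
*if $\Theta$ is arithmetic, and $\delta_y\Pi_t=\phi(y)N$ otherwise. Let $\|\mu\|_\phi<\infty$.*

*(a) If $\Theta$ is arithmetic or spread out, then $\|e^{-\lambda t}\mu M_t-\mu\Pi_t\|_\phi\to0$.*

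*(b) If $\Theta$ is thin, the same holds for absolutely continuous $\mu$. For every $\mu$, convergence holds against each $f$ with $f/\phi$ bounded and continuous. For $\mu=\delta_y$, the norm in (a) equals $2\phi(y)$ for all $t$.*

So persistent oscillations occur exactly when $\Theta$ is arithmetic. All measure solutions converge in norm exactly when $\Theta$ is spread out.

Translate so that $0\in I_*$. Start from one individual of size $0$, and let $F(dt)$ count the descendants that are, at time $t$, the first in their line to return to size $0$ (see §2). Following [BW], put
$$\hat F(s)=\int e^{-st}F(dt),\qquad \lambda=\inf\{s:\hat F(s)\le1\}.$$
This is the eigenvalue of the Perron triple when one exists.

We say that (1) *has a spectral gap* if a Perron triple exists and
$$\|e^{-\lambda t}M_t-\Pi_t\|_V\le Ce^{-at}$$
for some $a>0$ and some finite weight $V\ge\phi$.

**Theorem 2 (spectral gap).** *The following are equivalent, and they imply that a Perron triple exists.*

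*(i) $\hat F(s)<\infty$ for some $s<\lambda$.*

*(ii) There are a locally absolutely continuous $V>0$, a compact $K\subset I$ and $s<\lambda$ such that $AV\le sV+C\mathbf 1_K$ a.e.*

*Equation (1) has a spectral gap if and only if these conditions hold and $\Theta$ is not thin. Any $V$ as in (ii), suitably scaled, can then serve as the weight.*

The type of $\Theta$ can be read off from the coefficients.

**Corollary 3.** *Let $g>0$ be continuous on $(0,\infty)$. Suppose individuals divide at a locally bounded rate $B>0$ a.e., into fragments whose relative sizes follow a finite measure $\wp\neq0$ on $(0,1)$. Let $G\subset(0,\infty)$ be the closed multiplicative group generated by $\operatorname{supp}\wp\cap(0,1)$.*

1. *If $g(zx)\ne zg(x)$ for some $x>0$ and $z\in\operatorname{supp}\wp\cap(0,1)$, then $\Theta$ is spread out.*
2. *Otherwise, if $G=z_0^{\mathbb Z}$ with $z_0<1$, then $\Theta$ is arithmetic with $p=\int_{z_0}^1dx/g$.*
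3. *In the remaining case $g(x)=g(1)x$, and $\Theta$ is spread out or thin according to the type of the image of $\wp$ under $-\log$.*

*Proof.* The regrowth time $\int_{zx}^xdx'/g$ has $x$-derivative $1/g(x)-z/g(zx)$. In case 1 this is nonzero on an open set of positive measure, so $\Theta$ has an absolutely continuous part. Otherwise $g(zx)=zg(x)$ for all $z\in G$. The regrowth time then depends only on $z$, and is a continuous homomorphism $G\to\mathbb R$. Finally, $G$ is either cyclic or all of $(0,\infty)$. ∎

For example, take $g(x)=x$ and division into fractions $z$ and $1-z$. Then $\Theta$ is arithmetic if $\log z/\log(1-z)$ is rational, and thin otherwise. In the thin case no weight gives a spectral gap.

### 1.3 The exact rate for exponential growth

Now let $g(x)=x$, with division rate $B$ and a fragment measure $\wp$ on $(0,1)$ such that $\int z\,\wp(dz)=1$. Fix $q,q'>0$ and the weight $w=x^{1-q}+x^{1+q'}$. We assume:

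**(E)** $B\geq0$ is measurable and locally bounded, $B(0+)=0$, $B(+\infty)=+\infty$, and the support of $B(x)dx$ is a half-line. Moreover $\int z^{1-q}\wp(dz)<\infty$.

This includes the setting of [GM]. Here $\lambda=1$ and $\phi(x)=x$. Two numbers govern the rate. The first is
$$\omega=\sup_{\psi}\ \operatorname*{ess\,inf}_{x>0}\Big\{B(x)-\frac{x\psi'(x)+\int B(zx)\psi(zx)\,z\,\wp(dz)}{\psi(x)}\Big\},\tag{2}$$
where $\psi$ ranges over positive locally absolutely continuous functions.

The second depends on the kernel alone. Let $\nu$ be the law of $-\log z$ under $z\,\wp(dz)$, with mean $m_\nu$ and renewal measure $U_\nu=\sum_{n\ge0}\nu^{*n}$. Let $\Lambda_\nu=(p/m_\nu)\sum_{n\in\mathbb Z}\delta_{np}$ if $\nu$ is arithmetic with span $p$, and $\Lambda_\nu=ds/m_\nu$ otherwise. Put
$$\sigma=\sup\Big\{a>0:\int_{[0,\infty)}e^{as}\,|U_\nu-\Lambda_\nu|(ds)<\infty\Big\},\qquad\sup\emptyset=0.$$

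**Theorem 4 (exact rate).** *Under (E),*
$$\lim_{t\to\infty}-\frac1t\log\|e^{-t}M_t-\Pi_t\|_w=\min\{q,\sigma,\omega\}.\tag{3}$$
*If $\nu$ is absolutely continuous or arithmetic, $\sigma$ may be replaced in (3) by*
$$\sigma_0=\inf\Big\{1-\operatorname{Re}\xi:\ \int z^\xi\wp(dz)=1,\ \ 1-q\le\operatorname{Re}\xi<1\Big\},\qquad\inf\emptyset=\infty.$$
*If $B$ is positive and locally absolutely continuous, and $\beta=xB'/B$, then $\operatorname{ess\,inf}\beta\le\omega\le\operatorname{ess\,sup}\beta$.*

For the self-similar fragmentation equation, $B=x^\gamma$, the rate is therefore exactly $\min\{q,\sigma,\gamma\}$, for every kernel. For equal mitosis and for the uniform kernel, $\sigma=\infty$. For instance, with the uniform kernel, $B=x$ and $w=1+x^2$, the rate is exactly $1$. The explicit bound of [CGY] for this case is below $10^{-5000}$.

**Theorem 5 (all orders for equal mitosis).** *Assume (E), $\wp=2\delta_{1/2}$ and $B>0$ a.e. There is a sequence*
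$$0=\omega_0<\omega_1=\omega<\omega_2<\cdots\to\infty,$$
*depending only on $B$, such that for all $0\le a<q$,*
$$\Big\|e^{-t}M_t-\sum_{\omega_j\le a}e^{-\omega_jt}\,\Pi^j_t\Big\|_w\le Ce^{-at}.$$
*Each $\Pi^j_t$ is $\log2$-periodic in $t$ and has rank one on the measures carried by any set $2^{\mathbb Z}x$. The eigenvalues of (1) with real part greater than $1-q$ are exactly*
$$1-\omega_j+\frac{2\pi i n}{\log 2},\qquad \omega_j<q,\quad n\in\mathbb Z.$$
*If $B$ is positive and locally absolutely continuous, then $j\operatorname{ess\,inf}\beta\le\omega_j\le j\operatorname{ess\,sup}\beta$.*

The theorem of [GM] corresponds to the term $j=0$.

*Methods and credit.* Theorems 1 and 2 use regeneration at a point, introduced for (1) in [BW]. The key additional step is Lemma 6, which identifies the type of the return law from the coefficients. Theorem 4 rests on the intertwining (11), which turns the gap into the decay rate of a *positive* semigroup. It is in the spirit of the commutation relations for birth–death processes [CJ]. Theorem 5 adapts the compound-matrix method of Gantmacher and Krein [GK]. We do not obtain an exact rate for general $g$.

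## 2. The renewal structure

Let $Y$ be the Markov process that moves at unit speed and jumps according to $k$. It is killed at the time $\zeta$ when it leaves $I$ or its jumps accumulate. The Duhamel series reads
$$M_tf(y)=\mathbb E_y[\mathcal E_tf(Y_t)],\qquad \mathcal E_t=\mathbf 1_{t<\zeta}\exp\int_0^t(\kappa-c)(Y_r)\,dr.$$
Replacing $c$ by $c+s$ multiplies $M_t$ by $e^{-st}$. We use this freely to normalise exponents to $0$.

Let $V>0$ be locally absolutely continuous, with $AV+G_1\le G_2$ a.e. and $G_1,G_2\ge0$. Dynkin's formula [Da, §26] and Fatou's lemma give, for every stopping time $T$,
$$\mathbb E_y[\mathcal E_TV(Y_T);T<\infty]+\mathbb E_y\int_0^T\mathcal E_tG_1(Y_t)\,dt\le V(y)+\mathbb E_y\int_0^T\mathcal E_tG_2(Y_t)\,dt.\tag{4}$$
In particular, $AV\le sV$ implies $M_tV\le e^{st}V$.

From any starting point, every point of $I_*$ is hit at a positive time with positive probability. Indeed, the points with this property form an upper interval of $I$. By (H2), its infimum cannot lie in $I_*$.

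Let $\tau$ be the first time $t\ge0$ with $Y_t=0$, and $\tau^+$ the first such time $t>0$. Define
$$F_y(dt)=\mathbb E_y[\mathcal E_\tau;\tau\in dt],\qquad F(dt)=\mathbb E_0[\mathcal E_{\tau^+};\tau^+\in dt],\qquad U=\sum_{n\ge0}F^{*n},$$
$$H_tf(y)=\mathbb E_y[\mathcal E_tf(Y_t);t<\tau],\qquad h_f(t)=\mathbb E_0[\mathcal E_tf(Y_t);t<\tau^+].$$
Set $h_f(t)=0$ for $t<0$, and $F_\mu=\int\mu(dy)F_y$. The measure $U$ is the $\mathcal E$-weighted intensity of the visit times to $0$. The strong Markov property gives
$$M_tf(y)=H_tf(y)+(F_y*U*h_f)(t).\tag{5}$$

**Lemma 6.** *The measures $F$ and $\Theta$ have the same type, and the same span if arithmetic. Moreover:*

- *If $\Theta$ is arithmetic, then $Y_t\in y+t+p\mathbb Z$ for all $t<\zeta$, $\mathbb P_y$-a.s.*
- *If $\Theta$ is not spread out, then $\delta_yM_t$ is singular.*
- *If $\mu$ is absolutely continuous, so is $F_\mu$.*

*Proof.* The law of the first $n$ jumps $u_i\to v_i$ is absolutely continuous with respect to $\Gamma^{\otimes n}$. After $n$ jumps,
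$$Y_t=y+t-\sum_{i\le n}(u_i-v_i).$$
This proves the first two bullet points, and shows that $U\ll\sum_{n\geq0}\Theta^{*n}$. It also shows that $F_y(E)>0$ forces $\Theta^{*n}(y+E)>0$ for some $n\geq 0$. If $E$ is Lebesgue-null, Fubini's theorem shows that this happens only for a null set of $y$. This proves the third bullet point.

For the converse comparison, fix $u_-<0<u_+$ in $I_*$. Let $\Theta'$ be the part of $\Theta$ that comes from $u\in(u_-,u_+)$. Consider paths that go from $0$ to $u_-$, then to $u_+$ without jumping, then to $0$. The law $R$ of their duration is a nonzero measure, and $R\ll U$.

Now require exactly one jump $u\to v$ in the middle stage. This adds $u-v$ to the duration, and the law of $u-v$ is equivalent to $\Theta'$. By the strong Markov property, $R*\Theta'\ll U$.

If $F$ is carried by $p\mathbb Z$, then so are $R$ and $R*\Theta'$, and hence so is $\Theta'$. Since $U*U\ll U$, we also have $R^{*n}*\Theta'^{*n}\ll U$ for all $n$. So $F$ is spread out whenever $\Theta'$ is. Finally, $\Theta'$ increases to $\Theta$ as $(u_-,u_+)$ increases to $I_*$. ∎

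**Lemma 7.** *Suppose $\hat F(s)<\infty$. Then $\phi_s(y)=\int e^{-st}F_y(dt)$ is positive and finite, and $A\phi_s=s\phi_s$ a.e. It is locally absolutely continuous, apart from a jump from $\phi_s(0-)=\phi_s(0)=1$ to $\phi_s(0+)=\hat F(s)$. If $\hat F(s)\le1$, then $M_t\phi_s\le e^{st}\phi_s$, with equality when $\hat F(s)=1$.*

*Proof.* Normalise $s=0$ and write $\phi=\phi_0$. It is positive because $0$ is accessible. Each $y\in I_*\setminus\{0\}$ is hit with positive probability during an excursion from $0$, so $\hat F(0)<\infty$ forces $\phi(y)<\infty$.

Suppose $y_*\in I$. A path started at $y\le y_*$ does not jump before reaching $y_*$, and afterwards never goes below it. For small $\varepsilon$, the paths with $n$ jumps before reaching $y_*+\varepsilon$ have total weight $O((C\varepsilon)^n)$. So $\phi(y)<\infty$ here too.

For $y<y'$ with $0\notin[y,y')$, conditioning on the first jump gives
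$$\phi(y)=e^{-\int_y^{y'}c}\phi(y')+\int_y^{y'}e^{-\int_y^uc}\int\phi(z)\,k(u,dz)\,du.$$
The same identity holds for $y=0$, with $\hat F(0)$ on the left. This gives the regularity and the equation.

By the Markov property,
$$H_t\phi(y)=F_y((t,\infty)),\qquad h_\phi(t)=F((t,\infty)).\tag{6}$$
The last assertion follows from (5), (6) and the identity $U*(1-F([0,\cdot]))=1$ on $[0,\infty)$. ∎

We use three classical facts of renewal theory [As, Ch. V and VII; St]. Let $F$ be a probability on $(0,\infty)$ with mean $m$. If $m<\infty$, let $\Lambda=(p/m)\sum_{n\in\mathbb Z}\delta_{np}$ when $F$ is arithmetic with span $p$, and $\Lambda=dt/m$ on $\mathbb R$ otherwise.

**(R1)** $U([t,t+1])$ is bounded, and tends to $0$ if $m=\infty$.

**(R2)** If $m<\infty$ and $F$ is arithmetic or spread out, then $|U-\Lambda|([t,t+1])\to0$. If $F$ also has an exponential moment, then $\int_{\mathbb R}e^{at}|U-\Lambda|(dt)<\infty$ for small $a>0$.

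**(R3)** If $m<\infty$ and $F$ is not arithmetic, then $U*f(t)\to m^{-1}\int f$ for every a.e. continuous $f$ on $[0,\infty)$ that is dominated by a bounded nonincreasing integrable function.

**Lemma 8.** *A Perron triple exists if and only if $\lambda<\infty$, $\hat F(\lambda)=1$ and $m=\int te^{-\lambda t}F(dt)<\infty$. Its eigenvalue is then $\lambda$, and its eigenfunction is a multiple of $\phi_\lambda$. With $\lambda$ normalised to $0$, one such triple is given by $\phi=\phi_0$ and $N(f)=m^{-1}\int h_f$. This measure has density*
$$N(z)=\frac1m\,\mathbb E_0\sum_{t<\tau^+:\,Y_t=z}\mathcal E_t.\tag{7}$$

*Proof.* Suppose the conditions hold, with $\lambda=0$. By Lemma 7, $\phi$ is continuous and invariant. By (6), $N(\phi)=1$. Formula (7) holds because the speed is one.

The Markov property gives $N(H_tf)=m^{-1}\int_t^\infty h_f$ and $F_N(dr)=m^{-1}F((r,\infty))\,dr$. Hence $F_N*U=dr/m$ on $[0,\infty)$, and (5) yields $NM_t=N$.

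Conversely, take a Perron triple, normalised to $(0,N',\phi')$ with $\phi'(0)=1$. The process $\mathcal E_t\phi'(Y_t)$ is a nonnegative right-continuous martingale. Optional stopping gives $\hat F(0)\le1$ and $\phi_0\le\phi'$. Thus $F_{N'}$ is finite and nonzero.

By invariance of $N'$, the visit intensity $(F_{N'}*U)([t,t+1))$ is a positive constant. If $\hat F(0)<1$, then $U$ is finite and this quantity tends to $0$. The same happens if $\hat F(0)=1$ and $m=\infty$, by (R1). So $\hat F(0)=1$, $m<\infty$ and $\lambda=0$.

Finally, $\phi'-\phi_0$ is nonnegative, continuous, invariant and zero at $0$. By accessibility it vanishes on $I_*$. It then vanishes everywhere, since a path started at $y\le y_*$ stays in $[y_*,\infty)$ after time $y_*-y$. ∎

## 3. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Normalise $\lambda=0$ and take the triple of Lemma 8. We claim that
$$\Pi_tf(y)=(F_y*\Lambda*h_f)(t).\tag{8}$$
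This is clear when $\Theta$ is not arithmetic. Otherwise $F_y$ is carried by $-y+p\mathbb Z$, so the right side equals $\phi(y)(p/m)\sum_nh_f(y+t+np)$. Under $\mathbb P_0$ we have $Y_r\in r+p\mathbb Z$. So, by (7), the sum equals $m\sum_{z\in y+t+p\mathbb Z}N(z)f(z)$, which proves (8).

We may assume $\mu\ge0$. By (5), (6) and (8),
$$\|\mu M_t-\mu\Pi_t\|_\phi\le F_\mu((t,\infty))+\big(|F_\mu*(U-\Lambda)|*h_\phi\big)(t).$$
The measure $F_\mu$ is finite, and $h_\phi$ is nonincreasing and integrable on $[0,\infty)$. By (R1) and dominated convergence, it suffices to show that
$$|F_\mu*(U-\Lambda)|([t,t+1])\to0.$$
In case (a), this follows from Lemma 6 and (R2). In case (b) with $\mu$ absolutely continuous, $F_\mu$ has an integrable density. The limit holds for continuous compactly supported densities by (R3), and for all integrable densities by approximation and (R1).

Next let $\Theta$ be thin, $\mu$ arbitrary, and $f/\phi$ bounded and continuous. Then
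$$h_f(t)=\mathbb E_0[\mathcal E_{\tau^+}(f/\phi)(Y_t);\,t<\tau^+<\infty].$$
This function is right-continuous, hence a.e. continuous, and $|h_f|\le Ch_\phi$. So (5) and (R3) give $\mu M_tf\to\mu(\phi)N(f)$.

In the thin case $\delta_yM_t$ is singular while $N$ has a density. This gives the distance $2\phi(y)$.

It remains to prove that $N$ is unique. Apply the convergence just proved to an invariant $N'$ with $N'(\phi)=1$, and average over a period in the arithmetic case. By (8), $N'=N$. ∎

### Proof of Theorem 2

**(i) implies (ii).** Take $s<\lambda$ with $\hat F(s)<\infty$. Then $\hat F(s)>1$. Let $\chi$ vanish outside $(0,\varepsilon)$ and decrease linearly from $\hat F(s)-1$ to $0$ on that interval. By Lemma 7, $V=\phi_s-\chi$ is locally absolutely continuous, and it is positive for small $\varepsilon$. Moreover,
$$AV-sV\le-\chi'+(c+s)\chi\le C\mathbf 1_{[0,\varepsilon]}\quad\text{a.e.}$$

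**(ii) implies (i).** For large $s'$ we have $AV\le s'V$, so $\hat F(s')\le1$ by (4). Thus $\lambda$ is finite, and we normalise $\lambda=0$. Then $s<0$, and $\hat F(0)\le1$ by monotone convergence. Put $\phi=\phi_0$, and enlarge $K$ to a compact interval containing $0$.

There are $T,\varepsilon>0$ with $F_y([0,T])\ge\varepsilon$ for all $y\in K$. Indeed, from $y\le0$ the process can flow straight to $0$. From $y>0$ it can flow to $\max K$ and then travel to $0$. Therefore
$$\varepsilon\int_0^\infty H_t\mathbf 1_K(y)\,dt\le\int_0^\infty F_y((t,t+T])\,dt\le T\phi(y).$$
The function $\phi$ is bounded on $K$, so (4) at the entrance time of $K$ gives $\phi\le CV$. Applying (4) at $\tau$ now gives
$$|s|\int_0^\infty H_tV\,dt\le V+C\int_0^\infty H_t\mathbf 1_K\,dt\le CV.$$

We also have $H_tV\le e^{Ct}V$. For $t\ge1$ this gives $H_tV\le C\int_{t-1}^tH_rV\,dr\le CV$. Consequently
$$tH_tV=\int_0^tH_rH_{t-r}V\,dr\le CV.$$
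By the semigroup property, $H_tV\le Ce^{-\eta t}V$ for some $\eta>0$. Using (6), and the Markov property at time $1$, we obtain
$$H_tV\le Ce^{-\eta t}V,\qquad F_y((t,\infty))\le Ce^{-\eta t}V(y),\qquad h_V(t)\le Ce^{-\eta t}.\tag{9}$$
In particular $F((t,\infty))\le Ch_V(t)$ decays exponentially, which is (i). Now $\hat F$ is continuous near $\lambda=0$, so $\hat F(0)=1$. Also $m<\infty$, so Lemma 8 provides a Perron triple.

**Sufficiency for a gap.** Assume (ii) and that $\Theta$ is not thin. Choose $a\in(0,\eta)$ as in (R2). By (5), (8) and (9),
$$\|\delta_yM_t-\delta_y\Pi_t\|_V\le H_tV(y)+(F_y*|U-\Lambda|*h_V)(t)\le Ce^{-at}V(y).$$

**Necessity.** Suppose there is a gap, and normalise $\lambda=0$. By Theorem 1(b), $\Theta$ is not thin. Set $p=1$ if $\Theta$ is spread out.

The function $f(y)=(F_y*U)((0,p])$ is at most $C\phi$, and $M_tf(0)=U((t,t+p])$. This tends to $p/m$ by (R2). Hence the periodic function $\Pi_tf(0)$ equals $p/m$, and the gap gives
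$$U((t,t+p])=p/m+O(e^{-at}).$$
For $\operatorname{Re}s>0$,
$$\int_{-p}^\infty e^{-st}\,U((t,t+p])\,dt=\frac{e^{sp}-1}{s\,(1-\hat F(s))}.$$
The left side is $p/(ms)$ plus a function analytic near $0$. So $\hat F$ extends analytically across $0$. By Landau's theorem, the Laplace transform of a positive measure is singular at its abscissa of convergence. That abscissa is therefore negative, which is (i). ∎

## 4. Proof of Theorem 4

Put $y=\log x$, $b(y)=B(e^y)$ and $e_\theta(y)=e^{\theta y}$. Let
$$Qf(y)=\int f(y-s)\,\nu(ds),\qquad D=1-Q.$$
The normalised mass distribution $e^{-t}x\,u(t,dx)$ evolves under the Markov semigroup $P_t$ with generator
$$Lf=f'-b\,Df.$$
We take this as the definition of the solution if $\wp$ has infinite mass. There is no explosion, because $b$ is bounded on each half-line $(-\infty,R]$.

The operator $L$ satisfies (H1) and (H2), and its measure $\Theta$ is equivalent to $\nu$. The weight $w$ becomes $V=e_{-q}+e_{q'}$. We write $\mathcal M(V)$ for the measures with $\|\mu\|_V<\infty$, and $\hat\nu$ for the Laplace transform of $\nu$.

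### 4.1 Reduction to a subspace

We have $Le_\theta=(\theta-b(1-\hat\nu(\theta)))e_\theta$, with $\hat\nu(q')<1<\hat\nu(-q)<\infty$. By (E), for each $a\in(0,q)$ there is a compact $K$ with $LV\le-aV+C\mathbf 1_K$. Hence
$$P_tV\le e^{-at}V+C_a.\tag{10}$$

So the laws $\delta_yP_t$ are tight. In particular:

**(T)** No positive function $\psi$, bounded below on compact sets, satisfies $P_t\psi\le e^{-\varepsilon t}\psi$ for all $t$, with $\varepsilon>0$.

By Lemma 7 and (T), the exponent $\lambda$ of $P_t$ is nonnegative. It is zero because $P_t$ is Markov. So condition (ii) of Theorem 2 holds. By (9), $N(V)<\infty$, and uniqueness of the Perron triple gives $\phi=1$. By (8) and (9), $\Pi_tV\le C$.

Let $\mathcal M_0\subset\mathcal M(V)$ be the measures whose image modulo $p$ vanishes, if $\nu$ is arithmetic. Otherwise let it be the measures of total mass zero. This subspace is $P_t$-invariant, and $\Pi_t$ vanishes on it. For every $\mu\in\mathcal M(V)$ we have $\mu-\mu\Pi_0\in\mathcal M_0$, and Theorem 1 gives $\Pi_0P_t=\Pi_t$. Thus the left side of (3) equals
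$$\alpha=\lim_{t\to\infty}-\frac1t\log\big\|P_t|_{\mathcal M_0}\big\|_V.$$
The limit exists by submultiplicativity, and $\alpha\ge0$ by (10).

### 4.2 The intertwining

Reverse the order of $b$ and $D$ in $L$:
$$\tilde L\psi=\psi'-D(b\psi)=\psi'-b\psi+Q(b\psi).$$
This operator has the form $A$, with a nonnegative kernel. Its minimal semigroup $\tilde P_t$ is therefore **positive**. Formula (2) says that $\omega$ is the supremum of those $a$ for which $\tilde L\psi\le-a\psi$ has a positive solution.

We claim that, on functions bounded by a multiple of $V$,
$$DP_t=\tilde P_tD.\tag{11}$$
The operator $D$ is bounded on this space. If $b$ is bounded, expand both semigroups in their convergent Dyson series around the shift $S_tf=f(\cdot+t)$. The terms of $P_t$ are time integrals of products $S(-bD)S\cdots(-bD)S$. Those of $\tilde P_t$ are the same integrals of $S(-Db)S\cdots(-Db)S$. Since $D$ commutes with shifts, (11) holds term by term. For general $b$, both sides at $(t,y)$ depend only on the restriction of $b$ to $(-\infty,y+t]$, which is bounded.

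Now put
$$f_*=\frac{e_{q'}}{1-\hat\nu(q')}+\frac{e_{-q}}{1-\hat\nu(-q)}.$$
Then $Df_*=V$ and $|f_*|\le CV$, so
$$\tilde P_tV=DP_tf_*.\tag{12}$$
Together with (10), this gives, for each $a\in(0,q)$,
$$\tilde P_tV\le Ce^{-at}V+C_a.\tag{13}$$

**Lemma 9.** *The decay rate $\tilde\alpha=\lim-t^{-1}\log\|\tilde P_t\|_V$ equals $\min\{q,\omega\}$.*

*Proof.* By (13), $\tilde\alpha\ge0$. The no-jump term gives
$$\tilde P_tV(y)\ge e^{-\int_y^{y+t}b}\,V(y+t).$$
Letting $y\to-\infty$ shows that $\tilde\alpha\le q$.

If $a<\tilde\alpha$, then $\psi=\int_0^\infty e^{at}\tilde P_tV\,dt$ is positive and finite. Conditioning on the first jump, as in Lemma 7, shows that $\psi$ is locally absolutely continuous and $\tilde L\psi=-a\psi-V$. Hence $\tilde\alpha\le\omega$.

Conversely, let $0<a<\min\{q,\omega\}$. Apply (13) with an exponent in $(a,q)$. Since $V\to\infty$ at $\pm\infty$, there are $T>0$ and a compact $K$ such that
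$$\tilde P_TV\le\gamma V+C\mathbf 1_K,\qquad\gamma=e^{-aT}.$$
Take $\psi>0$ with $\tilde L\psi\le-a\psi$, scaled so that $\psi\le V$ on $K$. By (4), $\tilde P_T\psi\le\gamma\psi$.

The function $W=\min(\psi,V)$ satisfies $\tilde P_TW\le\gamma W$. On $K$ this holds because $W=\psi$ there, and off $K$ both inequalities apply. Since $\mathbf 1_K\le CW$, iteration gives $\tilde P_{nT}V\le C(1+n)\gamma^nV$. Thus $\tilde\alpha\ge a$. ∎

**Lemma 10.** *If $q<\sigma$, then $\mu\mapsto\mu D$ is an isomorphism from $\mathcal M(V)$ onto $\mathcal M_0$. Its inverse is $\mu\mapsto\mu\mathcal U$, where $\mathcal U=\sum_{n\geq0}Q^n$.*

*Proof.* The map is bounded and takes values in $\mathcal M_0$. It is injective, because $\mu Q^n\to0$ vaguely.

Let $\mu\in\mathcal M_0$. By (R1), $|\mu|\mathcal U$ is locally finite, so $\mu\mathcal U$ is a Radon measure and $(\mu\mathcal U)D=\mu$. It remains to bound
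$$\mu\mathcal Uf=\iint f(y-s)\,U_\nu(ds)\,\mu(dy)$$
for compactly supported $f$ with $|f|\le V$.

Write $U_\nu=\Lambda_++E$, where $\Lambda_+$ is the restriction of $\Lambda_\nu$ to $[0,\infty)$. Since $V(y-s)\le e^{qs}V(y)$ and $q<\sigma$, the part $E$ contributes at most $C\|\mu\|_V$.

For $\Lambda_+$, split $f$ at $0$. The part supported in $[0,\infty)$ is controlled by
$$\int_{0\le s\le y}V(y-s)\,\Lambda_\nu(ds)\le CV(y).$$
Let $f_-$ be the part supported in $(-\infty,0)$. The bounded function $y\mapsto\int_{\mathbb R}f_-(y-s)\,\Lambda_\nu(ds)$ is constant, or $p$-periodic in the arithmetic case. So $\mu$ annihilates it, and we may replace $\Lambda_+$ by $-\Lambda_\nu|_{(-\infty,0)}$. We conclude with
$$\int_{y<s<0}V(y-s)\,\Lambda_\nu(ds)\le CV(y).\qquad∎$$

### 4.3 Proof of (3)

**The bound $\alpha\ge\min\{q,\sigma,\omega\}$.** Let $0<a<\min\{q,\sigma,\omega\}$. Choose $q_0\in(a,\min\{q,\sigma\})$, and apply Lemmas 9 and 10 with the weight $V_0=e_{-q_0}+e_{q'}$. Note that $1\le V_0\le CV$.

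For $\mu\in\mathcal M_0$, (11) gives $\mu P_t=(\mu\mathcal U)\tilde P_tD$. Therefore $\|\mu P_t\|_{V_0}\le Ce^{-at}\|\mu\|_V$. By (10),
$$\|\mu P_{t+1}\|_V\le e^{-q_0}\|\mu P_t\|_V+C\|\mu P_t\|_{V_0}.$$
Iterating yields $\alpha\ge a$.

**The bound $\alpha\le\min\{q,\omega\}$.** The measure $\delta_yD$ belongs to $\mathcal M_0$ and has norm at most $CV(y)$. By (12), $\|\tilde P_t\|_V\le C\|P_t|_{\mathcal M_0}\|_V$. Now apply Lemma 9.

**The bound $\alpha\le\sigma$.** Let $0<a<\alpha$, so that $a<q$. Write $Y_t=y+t-Z_{n_t}$, where $Z_n$ is a random walk with step law $\nu$ and $n_t$ counts the jumps up to time $t$. We have $n_t\to\infty$ because $b(+\infty)=\infty$. Put
$$Jf(y)=\mathbb E_y\sum_{n<n_1}f(y-Z_n).$$
Split the sum $\mathcal Uf(y)=\mathbb E_y\sum_nf(y-Z_n)$ into the blocks $n_j\le n<n_{j+1}$. The Markov property gives
$$\mathcal Uf=\sum_{j\ge0}P_jJ[f(\cdot-j)].\tag{14}$$

The event $\{n_1>n\}$ is independent of the $(n+1)$-st step, jointly with $Z_n$. Telescoping therefore gives
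$$(\hat\nu(-a)-1)\,Je_{-a}=e^aP_1e_{-a}-e_{-a}\le CV.$$
For $\mu\in\mathcal M_0$ and compactly supported $f$ with $|f|\le e_{-a}$, (14) now yields
$$|\mu\mathcal Uf|\le C\sum_je^{aj}\|\mu P_j\|_V<\infty,$$
with a bound independent of $f$.

Let
$$\nu_e(ds)=\nu((s,\infty))\,\Lambda_+(ds).$$
This is a probability measure with $\int e^{qs}\nu_e(ds)<\infty$. It equals $\Lambda_+*(\delta_0-\nu)$, so $\nu_e*U_\nu=\Lambda_+$. Let $\mu$ be the image of $\delta_0-\nu_e$ under $s\mapsto-s$. Then $\mu\in\mathcal M_0$, and
$$\mu\mathcal Uf=\int f(-s)\,(U_\nu-\Lambda_+)(ds).$$
Hence $\sigma\ge a$. This proves (3).

### 4.4 Evaluating $\sigma$ and $\omega$

Recall that $E=U_\nu-\Lambda_+$. On $\operatorname{Re}\theta>0$ we have $(1-\hat\nu)(\hat E+\hat\Lambda_+)=1$. If $a<\min\{q,\sigma\}$, this identity continues meromorphically to $\operatorname{Re}\theta>-a$. The poles of $\hat\Lambda_+$ lie on the imaginary axis, so $\hat\nu\ne1$ for $-a<\operatorname{Re}\theta<0$. Since $\hat\nu(\theta)=\int z^{1+\theta}\wp(dz)$, we get $\sigma_0\ge a$.

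Conversely, let $0<a<\min\{q,\sigma_0\}$. If $\nu$ is arithmetic, then
$$\hat E(\theta)=\frac1{1-\hat\nu(\theta)}-\frac{p/m_\nu}{1-e^{-p\theta}}$$
is an analytic function of $e^{-p\theta}$ in a disc of radius greater than $e^{pa}$. So $\sigma\ge a$.

If $\nu$ has a density, work in the Banach algebra $\mathbb C\delta_0+L^1(\mathbb R_+,e^{as}ds)$. The element $\chi=\delta_0-\nu+qm_\nu\nu_e$ has transform $(1-\hat\nu(\theta))(\theta+q)/\theta$. This vanishes neither on $\operatorname{Re}\theta\ge-a$ nor at infinity, so $\chi$ is invertible by Wiener's lemma. Comparing transforms gives
$$E=\chi^{-1}-q\,\chi^{-1}((s,\infty))\,ds,$$
which belongs to the algebra. Again $\sigma\ge a$. In both cases, $\min\{q,\sigma\}=\min\{q,\sigma_0\}$.

Finally, let $b>0$ be locally absolutely continuous, and $\beta=b'/b$. Then
$$b\,\tilde L\psi=(L-\beta)(b\psi).$$
The choice $\psi=1/b$ gives $\omega\ge\operatorname{ess\,inf}\beta$. If $\tilde L\psi\le-a\psi$, then $L(b\psi)\le(\operatorname{ess\,sup}\beta-a)\,b\psi$. By (4) and (T), $a\le\operatorname{ess\,sup}\beta$. ∎

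## 5. Proof of Theorem 5

Here $\nu=\delta_p$ with $p=\log2$. Thus $\sigma=\infty$, and every $q>0$ is allowed. Let $X$ be the space of complex measures on $p\mathbb Z$ with finite $V$-norm, and let $T=P_p$ act on $X$. We regard $T$ as a matrix indexed by $\mathbb Z$.

**Step 1: spectral splitting.** By (10), for each $a<q$ we have $TV\le e^{-ap}V$ outside a finite set. So $T$ is the sum of a finite-rank operator and an operator of norm at most $e^{-ap}$. Its essential spectral radius is therefore at most $e^{-qp}$.

Choose $\rho\in(e^{-qp},1)$ that is not the modulus of an eigenvalue. Then $X=X'\oplus X''$, where both subspaces are invariant, $T|_{X''}$ has spectral radius less than $\rho$, and $X'$ has finite dimension $d$. List the eigenvalues on $X'$, with algebraic multiplicity, as
$$1=|z_0|\ge\dots\ge|z_{d-1}|>\rho.$$

**Step 2: compound matrices.** Let $T_k=\bigwedge^kT$. It acts on the $\ell^1$ space of tuples $n_1<\dots<n_k$, with weight $\prod_i V(n_ip)$. Its entries are the minors $\det[T(n_i,n'_j)]$.

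The process $(Y_t-t)/p$ moves on $\mathbb Z$ by steps $-1$, and independent copies a.s. never jump simultaneously. So they cannot cross without meeting. We use the Karlin–McGregor formula [KM], whose path-switching proof allows time-dependent rates. It says that the minor is the probability that $k$ independent copies of $Y/p$ go from $n$ to $n'$ in time $p$ without meeting.

This probability is positive whenever $n'_i\le n_i+1$ for all $i$. Indeed, $b>0$ a.e., so the lowest particle can make all its jumps first, then the second lowest, and so on. Thus $T_k$ is nonnegative and irreducible, with positive diagonal.

Fix $n=(1,\dots,k)$ and put
$$r_k=\limsup_{l\to\infty}\,\big(T_k^l(n,n)\big)^{1/l}>0,\qquad r_0=1.$$
These numbers do not depend on the weight. Define $\omega_j$ by $e^{-p\omega_j}=r_{j+1}/r_j$.

**Step 3: the eigenvalues.** The splitting of $X$ induces the invariant decomposition
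$$\textstyle\bigwedge^kX=\bigoplus_{i=0}^k\big(\bigwedge^{k-i}X'\big)\otimes\big(\bigwedge^iX''\big).$$
On the summand $i=0$, the eigenvalues of $T_k$ are the products of $k$ of the $z_j$ with distinct indices. For $k\le d+1$, the other summands have spectral radius at most $|z_0\cdots z_{k-2}|\,\rho$. This follows because operator norms are multiplicative on $\ell^1$ tensor products.

For $k\le d$, the spectral radius of $T_k$ is thus $|z_0\cdots z_{k-1}|$, and it exceeds the essential spectral radius. The Perron–Frobenius theorem for irreducible positive operators [Sc, Ch. V, §5] applies, and the positive diagonal excludes periodicity. So the spectral radius is an algebraically simple eigenvalue, with positive left and right eigenvectors, and is the only eigenvalue of that modulus. In particular it equals $r_k$.

It follows that $z_0\cdots z_{k-1}=r_k$ for $k\le d$, and that $|z_k|<|z_{k-1}|$ for $k<d$. Therefore
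$$z_j=e^{-p\omega_j}\quad(j<d),\qquad 0=\omega_0<\dots<\omega_{d-1}.$$
Taking $k=d+1$ gives $r_{d+1}\le r_d\,\rho$, that is, $e^{-p\omega_d}\le\rho$.

Now let $q\to\infty$ and $\rho\to0$. Each $\omega_j$ is finite, so the last inequality forces $d\to\infty$. Hence the whole sequence $(\omega_j)$ is strictly increasing and unbounded. For every $q$, the eigenvalues of $T$ of modulus greater than $e^{-qp}$ are exactly the $e^{-p\omega_j}$ with $\omega_j<q$, and they are simple.

**Step 4: the expansion.** Let $E_j$ be the corresponding rank-one spectral projections. For $0\le a<q$,
$$T^l=\sum_{\omega_j\le a}e^{-lp\omega_j}E_j+O(e^{-lpa}).$$
Given $y$ and $t$, choose $s,s'\in[0,p)$ with $s\equiv-y$ and $s'\equiv y+t$ modulo $p$. For $t\ge p$ we have $t=s+lp+s'$ with an integer $l\ge0$, and $\delta_yP_t=\delta_yP_sT^lP_{s'}$. The expansion follows, with
$$\delta_y\Pi^j_t=e^{\omega_j(s+s')}\,\delta_yP_sE_jP_{s'}.$$
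Comparing it with (3) for large $q$ gives $\omega_1=\omega$.

Suppose $\mu P_t=e^{\xi t}\mu$ with $\mu\ne0$ and $\operatorname{Re}\xi>-q$. The expansion along $t\in p\mathbb N$ forces $e^{p\xi}=e^{-p\omega_j}$ for some $j$. Conversely, given such a $\xi$, let $\mu_j$ be the corresponding eigenvector of $T$. Then $\int_0^pe^{-\xi s}\mu_jP_s\,ds$ is an eigenvector of $P_t$ with eigenvalue $e^{\xi t}$. It is nonzero because the measures $\mu_jP_s$ are nonzero and are carried by the disjoint sets $s+p\mathbb Z$.

**Step 5: the bounds on $\omega_k$.** By (11) and Lemma 10, $\tilde T=\tilde P_p$ on $X$ is similar to the restriction of $T$ to measures of mass zero. For large $q$, its leading eigenvalues are therefore $z_1,z_2,\dots$.

Compare the Duhamel series of $\tilde P_t$ and $P_t$. A path with jumps $u_i\to v_i$ has its weight multiplied by
$$\prod_i\frac{b(v_i)}{b(u_i)}=\frac{b(Y_t)}{b(Y_0)}\exp\Big(-\int_0^t\beta(Y_r)\,dr\Big).$$
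Path switching preserves the product of these positive factors. So Steps 2 and 3 apply to $\tilde T$, and give $\tilde r_k=z_1\cdots z_k$.

In a diagonal entry of a compound matrix, the factors $b(Y_t)/b(Y_0)$ equal one. Hence
$$e^{-kp\,\operatorname{ess\,sup}\beta}\,r_k\le\tilde r_k\le e^{-kp\,\operatorname{ess\,inf}\beta}\,r_k.$$
Since $\tilde r_k/r_k=z_k=e^{-p\omega_k}$, the bounds follow. ∎
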